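\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Waring's problem in polynomial time]{On Waring's problem: representations\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for each fixed $k$, a representation of a large integer $n$ as the sum of $O(k^{2})$ positive $k$th powers can be found in time polynomial in $\log n$. The algorithm is deterministic when $k$ is odd and randomised when $k$ is even. No unproved hypothesis is used.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert showed in \cite{Hilbert} that, for each exponent $k\geq2$, every natural number is a sum of boundedly many positive $k$th powers. Let $G(k)$ be the least number of summands that suffices for all large integers. Chow and Dietmann (see Theorem 1.1 of \cite{CD}) have recently proved that
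\begin{equation}
G(k)=O(k),\label{eq:CD}
\end{equation}
removing a logarithm from the bound of Br\"udern and Wooley \cite{BW}. Such bounds come from the circle method, which counts the representations of an integer $n$ without exhibiting one, and the time taken by a direct search is a power of $n$. One can do much better for squares. Rabin and Shallit \cite{RS} (see also \cite{PT}) gave a randomised algorithm that finds four squares with sum $n$ in time polynomial in $\log n$.

Two approaches are at hand for general $k$. The greedy algorithm is fast and deterministic, but the number of summands that it uses can grow like $k\log\log n$. Hilbert's argument is constructive apart from its appeals to Lagrange's theorem, so it can be combined with the algorithm of Rabin and Shallit. However, Pollack's explicit version of that argument \cite{Pollack} bounds the number of summands only by $(2k+1)^{1808k^{5}}$. We are led to ask whether a representation with polynomially many summands can be found in polynomial time, and whether randomness can be avoided. In this paper we answer the first question for every exponent, and the second for odd exponents.

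We regard $k$ as fixed, so that an algorithm may consult a finite table depending only on $k$, and we measure time in bit operations. In section \ref{sec:odd} we prove the following theorem.

\begin{thm}\label{thm:odd}
Let $k\geq3$ be odd. There is a deterministic algorithm which, in time $O((\log n)^{3})$, writes any sufficiently large integer $n$ as the sum of at most
\[
(4k+3)G(k)+3\lceil(k+1)\log(3k)\rceil
\]
positive $k$th powers.
\end{thm}

We know of no earlier deterministic polynomial time algorithm with a bounded number of summands, for any $k\geq 2$. Such an algorithm for an even exponent would also write $n$ as a sum of boundedly many squares, and as far as we are aware that problem is open. For even $k$ we therefore use a randomised algorithm, by which we mean one that has access to random bits and whose output is always correct.

\begin{thm}\label{thm:even}
There are absolute constants $c_{1}$ and $c_{2}$ with the following property. For each even $k$, there is a randomised algorithm which, in expected time $O((\log n)^{c_{1}})$, writes any sufficiently large integer $n$ as the sum of at most $c_{2}kG(k)$ positive $k$th powers.
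\end{thm}

By \eqref{eq:CD}, the number of summands in both theorems is $O(k^{2})$. This still exceeds $G(k)$ by a factor of order $k$, which we are unable to remove. When $k$ is large it is, however, far below the number $g(k)\geq2^{k}-1$ of summands needed to represent all natural numbers. For such $k$, after tabulating finitely many cases, one can therefore write every $n$ as a sum of at most $g(k)$ positive $k$th powers in polynomial time.

The proofs begin in section \ref{sec:reduction} with a greedy form of Davenport's $p$-adic method of diminishing ranges \cite{Davenport}. After $O(k\log k)$ steps, this leaves two numbers of a special shape. We represent these by means of a polynomial identity with only $O(k)$ terms. A sum of $k$th powers of non-constant linear polynomials is strictly convex wherever these polynomials are positive, and so cannot be linear. We use quadratic polynomials instead. An example with $k=3$, in the spirit of Mahler's identity \cite{Mahler}, is
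\begin{align*}
332+24t={}&(5+2t-t^{2})^{3}+(5-2t-t^{2})^{3}+(3+2t-t^{2})^{3}+(3-2t-t^{2})^{3}\\
&+(3+t)^{3}+(1-t)^{3}+4(t^{2})^{3},
\end{align*}
in which every cube is non-negative for $|t|\leq1$. In sections \ref{sec:identities} and \ref{sec:odd} we obtain such an identity for every odd $k$, by a convexity argument of the kind introduced by Hilbert (see \cite{Ellison}). For even $k$ we construct in section \ref{sec:even} a substitute that is valid on a sphere. To apply it we must find integral points on that sphere. As in \cite{RS}, we do so by means of primes congruent to $1$ modulo $4$. The necessary estimates, which combine Schnirelmann's use of the sieve \cite{Schnirelmann} with the Hardy-Littlewood method, occupy sections \ref{sec:estimates} and \ref{sec:arcs}.

Implicit constants may depend on $k$, except in bounds for numbers of terms or summands and where we state otherwise. The symbol $o(1)$ refers to the limit $n\to\infty$. The letters $p$ and $p'$ denote primes, and $\varphi$ is Euler's function. We put $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer. The coefficient of $t^{j}$ in a polynomial $f$ is written $[t^{j}]f$. Summands equal to zero are discarded without comment.

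\section{Reduction to special numbers}\label{sec:reduction}

The two algorithms share their first stage. Put $K=2k$. Let $E$ be a natural number, and let $\gamma$ and $\delta$ be positive rational numbers. These three parameters depend only on $k$, and will be chosen in sections \ref{sec:odd} and \ref{sec:arcs}. When $u\in\mathbb{N}$, we call an integer \textit{special with base $u$} if it has the shape
\begin{equation}
Eu^{K-1}v,\qquad\text{where}\quad v\in\mathbb{Z}\quad\text{and}\quad|v-\gamma u|\leq\delta u.\label{eq:special}
\end{equation}

Each residue class modulo $E^{k}$ contains a sum of at most $G(k)$ positive $k$th powers, and we store one such sum for each class. Given a large integer $n$, let $n_{0}$ be the stored sum congruent to $n$, and write $n=n_{0}+E^{k}N$. Then $N\asymp n$. Define
\[
\lambda=\frac{k}{k+1},\qquad T=\lceil(k+1)\log(3k)\rceil,\qquad N_{i}=N^{\lambda^{i}},\qquad Q_{i}=(N_{i-1}/N_{i})^{1/K}.
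\]
Since $\lambda^{T}\leq e^{-T/(k+1)}$, we have
\begin{equation}
N_{T}\leq N^{1/(3k)}.\label{eq:NT}
\end{equation}

Let $q_{1},\ldots,q_{T}$ be integers with
\begin{equation}
Q_{i}/2<q_{i}\leq Q_{i}.\label{eq:q}
\end{equation}
Put $m_{0}=N$. For $i=1,\ldots,T$ in turn, suppose that we can find a solution of
\begin{equation}
x_{i}^{k}+y_{i}^{k}+z_{i}^{k}\equiv m_{i-1}\pmod{q_{i}^{K}},\qquad0\leq x_{i},y_{i},z_{i}<q_{i}^{K},\label{eq:congruence}
\end{equation}
and define the integer $m_{i}$ by
\[
m_{i-1}=x_{i}^{k}+y_{i}^{k}+z_{i}^{k}+q_{i}^{K}m_{i}.
\]
Each of the three powers here is smaller than $Q_{i}^{Kk}=N_{i}$, which is $o(N_{i-1})$. It follows by induction that $q_{i}^{K}m_{i}=(1+o(1))m_{i-1}$ and $m_{i}\asymp N_{i}$. On writing $U=q_{1}\cdots q_{T}$, we therefore obtain
\begin{equation}
n=n_{0}+\sum_{i=1}^{T}(Eq_{1}^{2}\cdots q_{i-1}^{2})^{k}(x_{i}^{k}+y_{i}^{k}+z_{i}^{k})+E^{k}U^{K}m_{T},\label{eq:greedy}
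\end{equation}
where
\begin{equation}
U^{K}m_{T}=(1+o(1))N\qquad\text{and}\qquad U^{K}\asymp N/N_{T}.\label{eq:size}
\end{equation}

We now split the last term of \eqref{eq:greedy} into two special numbers. Fix a rational number $\eta$ with $0<\eta\leq1$ so small that
\begin{equation}
\Big|\frac{2-\xi_{1}^{K}}{\xi_{2}^{K}}-1\Big|\leq\frac{\delta}{2\gamma}\qquad\text{whenever}\quad1\leq\xi_{1},\xi_{2}\leq1+\eta.\label{eq:eta}
\end{equation}
Put
\[
X=\Big(\frac{E^{k-1}N}{2\gamma}\Big)^{1/K}\qquad\text{and}\qquad W=X/U,
\]
so that $X\asymp N^{1/(2k)}$ and $W\asymp N_{T}^{1/K}$. In particular, $W$ tends to infinity with $n$. Let $w_{1}$ and $w_{2}$ be coprime integers with
\begin{equation}
W\leq w_{j}\leq(1+\eta)W,\label{eq:w}
\end{equation}
and write $u_{j}=Uw_{j}$. Then $X\leq u_{j}\leq(1+\eta)X$. Euclid's algorithm supplies integers $v_{1}$ and $v_{2}$ with
\[
w_{1}^{K-1}v_{1}+w_{2}^{K-1}v_{2}=E^{k-1}Um_{T}\qquad\text{and}\qquad|v_{1}-\gamma u_{1}|\leq w_{2}^{K-1}.
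\]
Multiplying the equation by $EU^{K-1}$ gives
\begin{equation}
Eu_{1}^{K-1}v_{1}+Eu_{2}^{K-1}v_{2}=E^{k}U^{K}m_{T}.\label{eq:split}
\end{equation}
By \eqref{eq:NT} we have $w_{2}^{K-1}\ll N^{1/(3k)}=o(X)$, whence $v_{1}=(1+o(1))\gamma u_{1}$. By \eqref{eq:size}, the right hand side of \eqref{eq:split} is $(2+o(1))E\gamma X^{K}$. Thus
\[
\frac{v_{2}}{\gamma u_{2}}=\frac{2X^{K}-u_{1}^{K}}{u_{2}^{K}}+o(1).
\]
In view of \eqref{eq:eta}, both terms on the left of \eqref{eq:split} are special once $n$ is large.

The numbers $Q_{i}$, $X$ and $W$ are roots, of order depending only on $k$, of rational numbers having $O(\log n)$ digits. Their integer parts can be found by bisection in time $O((\log n)^{3})$, and the same bound covers the remaining arithmetic. We have proved the following.

\begin{prop}\label{pro:reduction}
Let $n$ be sufficiently large. Suppose that we are given integers $q_{i}$ satisfying \eqref{eq:q}, solutions of the successive congruences \eqref{eq:congruence}, and coprime integers $w_{1},w_{2}$ satisfying \eqref{eq:w}. Then, in further time $O((\log n)^{3})$, one can write $n$ as the sum of at most $G(k)+3T$ positive $k$th powers and two special numbers, the bases of which are $Uw_{1}$ and $Uw_{2}$.
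\end{prop}

\section{Auxiliary identities}\label{sec:identities}

Our identities rest on a standard fact about convex sets.

\begin{lem}\label{lem:convex}
Let $\mathcal{V}\subseteq\mathbb{Q}^{d}$ and $\boldsymbol{\xi}\in\mathbb{Q}^{d}$. Suppose that for each non-zero linear form $\Lambda$ on $\mathbb{R}^{d}$, there is a point $\mathbf{v}\in\mathcal{V}$ with $\Lambda(\mathbf{v})<\Lambda(\boldsymbol{\xi})$. Then $\boldsymbol{\xi}$ is a convex combination, with positive rational coefficients, of at most $d+1$ points of $\mathcal{V}$.
\end{lem}

\begin{proof}
If $\boldsymbol{\xi}$ lay outside the convex hull of $\mathcal{V}$, the separation theorem would provide a non-zero linear form $\Lambda$ with $\Lambda(\mathbf{v})\geq\Lambda(\boldsymbol{\xi})$ for all $\mathbf{v}\in\mathcal{V}$. So $\boldsymbol{\xi}$ lies in the convex hull. By Carath\'eodory's theorem, it is a convex combination with positive coefficients of affinely independent points of $\mathcal{V}$. These coefficients form the unique solution of a rational linear system, and hence are rational.
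\end{proof}

For the rest of this section, put
\[
d=\begin{cases}
K, & \text{when }k\text{ is odd},\\
K-1, & \text{when }k\text{ is even},
\end{cases}
\]
and let $\mathcal{G}$ be the set of polynomials $1+bt+ct^{2}$ with $b,c\in\mathbb{Q}$.

\begin{lem}\label{lem:signs}
Whenever $1\leq j\leq d$, the coefficient $[t^{j}]g^{k}$ takes both positive and negative values as $g$ runs over $\mathcal{G}$.
\end{lem}

\begin{proof}
By continuity we may allow $b$ and $c$ to be real. Put $\psi(x)=(1-x^{2})^{k}$, and when $-1<x<1$, put $g_{x}(t)=1-(x+t)^{2}$. Taylor's formula gives
\[
[t^{j}]g_{x}^{k}=\psi^{(j)}(x)/j!.
\]
Suppose first that $1\leq j\leq k$. Then $\psi^{(j-1)}$ vanishes at $\pm1$, so $\psi^{(j)}$ is a non-zero polynomial whose integral over $[-1,1]$ is zero. It therefore takes both signs in $(-1,1)$. Since $g_{x}(0)>0$, the polynomials $g_{x}/g_{x}(0)$ serve our purpose.

When $k<j<K$, we use instead the polynomials
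\[
g_{x}^{*}(t)=-t^{2}g_{x}(1/t)=(1+xt)^{2}-t^{2}.
\]
These have constant term $1$, and $[t^{j}](g_{x}^{*})^{k}=(-1)^{k}[t^{K-j}]g_{x}^{k}$ takes both signs by the first case. Finally, the case $j=K$ arises only when $k$ is odd, and then the coefficient is $c^{k}$.
\end{proof}

These sign changes allow us to prescribe the first $d$ coefficients of a positive combination of $k$th powers.

\begin{lem}\label{lem:identity}
Let $\Phi\in\mathbb{Q}[t]$ satisfy $\Phi(0)>0$. Then for some $r\leq d+1$, there are positive rational numbers $\mu_{1},\ldots,\mu_{r}$ and polynomials $g_{1},\ldots,g_{r}\in\mathcal{G}$ with
\[
\sum_{i=1}^{r}\mu_{i}g_{i}(t)^{k}\equiv\Phi(t)\pmod{t^{d+1}}.
\]
\end{lem}

\begin{proof}
We may suppose that $\Phi(0)=1$. When $f$ is a polynomial, write $\mathbf{v}(f)$ for the vector $([t^{j}]f)_{1\leq j\leq d}$. Let $\Lambda(\mathbf{v})=\lambda_{1}v_{1}+\cdots+\lambda_{J}v_{J}$ be a linear form with $J\leq d$ and $\lambda_{J}\neq0$. Lemma \ref{lem:signs} provides $g\in\mathcal{G}$ with $\lambda_{J}[t^{J}]g^{k}<0$. When $l\in\mathbb{N}$, the polynomial $g(lt)$ also lies in $\mathcal{G}$, and
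\[
\Lambda\big(\mathbf{v}(g(lt)^{k})\big)=\sum_{j=1}^{J}\lambda_{j}l^{j}[t^{j}]g^{k}.
\]
This tends to $-\infty$ as $l\to\infty$. Hence Lemma \ref{lem:convex} applies with $\mathcal{V}=\{\mathbf{v}(g^{k}):g\in\mathcal{G}\}$ and $\boldsymbol{\xi}=\mathbf{v}(\Phi)$. The constant terms agree because the resulting coefficients sum to $1$.
\end{proof}

The coefficients $\mu_{i}$ may have very large height. The next lemma removes them at a cost that is independent of this height.

\begin{lem}\label{lem:weights}
Let $\mu_{1},\ldots,\mu_{r}$ be positive rational numbers, and let $f_{1},\ldots,f_{r}$ be polynomials in any number of variables with rational coefficients. Then for some $E_{0}\in\mathbb{N}$, the polynomial $E_{0}\sum_{i}\mu_{i}f_{i}^{k}$ is a sum of at most $rG(k)$ $k$th powers of integral polynomials, each of which is a positive multiple of some $f_{i}$.
\end{lem}

\begin{proof}
Choose $B\in\mathbb{N}$ so that every $Bf_{i}$ is integral. Then choose $E_{0}$ so that the numbers $E_{0}\mu_{i}B^{-k}$ are integers, all large enough to be sums of at most $G(k)$ positive $k$th powers. It remains to multiply the $i$th of these sums by $(Bf_{i})^{k}$.
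\end{proof}

\section{Odd exponents}\label{sec:odd}

Suppose that $k$ is odd, and apply Lemma \ref{lem:identity} with $\Phi(t)=1+t$. Since $d=K$ and both sides have degree at most $K$, the congruence is an equality. Its homogeneous form is
\[
\sum_{i=1}^{r}\mu_{i}\big(u^{2}g_{i}(t/u)\big)^{k}=u^{K-1}(u+t),
\]
where $r\leq2k+1$. Take $E$ to be the number $E_{0}$ that Lemma \ref{lem:weights} associates with this sum, and take $\gamma=1$. Since $g_{i}(0)=1$, we may choose $\delta$ so that every $g_{i}$ is positive on $[-\delta,\delta]$. On recalling \eqref{eq:special} and substituting $t=v-u$, we reach the following conclusion.

\begin{prop}\label{pro:odd}
Let $k$ be odd, and let $E$, $\gamma$ and $\delta$ be as above. There are at most $(2k+1)G(k)$ integral quadratic forms $H_{i}$, depending only on $k$, such that
\[
Eu^{K-1}v=\sum_{i}H_{i}(u,v)^{k}.
\]
Their values are all positive whenever $u>0$ and $|v-\gamma u|\leq\delta u$.
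\end{prop}

We can now prove Theorem \ref{thm:odd}. In Proposition \ref{pro:reduction}, take $q_{i}$ to be the power of $2$ that satisfies \eqref{eq:q}. To solve \eqref{eq:congruence}, put $y_{i}=0$ and choose $z_{i}\in\{0,1\}$ so that $m_{i-1}-z_{i}$ is odd. Let $\bar{k}$ be the least positive inverse of $k$ modulo $q_{i}^{K}$. The order of the group of units modulo $q_{i}^{K}$ divides $q_{i}^{K}$, so we may take $x_{i}$ to be the least positive residue of $(m_{i-1}-z_{i})^{\bar{k}}$. Repeated squaring finds this residue in time $O((\log n)^{3})$. Finally, take $w_{1}=\lceil W\rceil$ and $w_{2}=w_{1}+1$.

Proposition \ref{pro:odd} represents the two resulting special numbers. The total number of summands is at most
\[
G(k)+3T+2(2k+1)G(k)=(4k+3)G(k)+3T,
\]
and Theorem \ref{thm:odd} follows.

\section{Even exponents}\label{sec:even}

Suppose from now on that $k$ is even. Lemma \ref{lem:identity} no longer controls the coefficient of $t^{K}$, and indeed a sum of even powers of real polynomials admits no cancellation in its leading term. We obtain this cancellation by working on the sphere
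\begin{equation}
t^{2}+y^{2}+z^{2}=u^{2}.\label{eq:sphere}
\end{equation}
Polynomials of degree $k$ on a sphere form a space of dimension $(k+1)^{2}$, so a direct appeal to Lemma \ref{lem:convex} would produce too many terms. We use only a single average over a circle, by means of the following form of Hilbert's identity in two variables.

\begin{lem}\label{lem:circle}
There are at most $2k+1$ rational points $(\alpha_{j},\beta_{j})$ on the unit circle, and positive rational numbers $\nu_{j}$, such that every real polynomial $f$ of degree at most $k$ satisfies
\[
\sum_{j}\nu_{j}f(\alpha_{j},\beta_{j})=\frac{1}{2\pi}\int_{0}^{2\pi}f(\cos\theta,\sin\theta)\,\mathrm{d}\theta.
\]
\end{lem}

\begin{proof}
Let $\mathcal{V}\subseteq\mathbb{Q}^{2k}$ consist of the vectors $(\cos l\theta,\sin l\theta)_{1\leq l\leq k}$ for which $\cos\theta$ and $\sin\theta$ are rational. A non-zero real trigonometric polynomial with mean zero is negative on some arc, and rational points are dense on the circle. So Lemma \ref{lem:convex} applies with $\boldsymbol{\xi}=\mathbf{0}$. This suffices, since $f(\cos\theta,\sin\theta)$ is a trigonometric polynomial of degree at most $k$.
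\end{proof}

When $0\leq l\leq k/2$, write $\kappa_{l}=k!/((k-2l)!\,l!^{2})$. Let $a$ be a rational number, and define the binary form
\[
\Psi(u,t)=\sum_{l=0}^{k/2}\kappa_{l}(at)^{k-2l}\Big(\frac{u^{2}-t^{2}}{4}\Big)^{l}.
\]
The mean value of $(y\cos\theta+z\sin\theta)^{2l}$ is $\binom{2l}{l}4^{-l}(y^{2}+z^{2})^{l}$, and the odd powers have mean zero. Lemma \ref{lem:circle} therefore shows that, subject to \eqref{eq:sphere}, one has
\begin{equation}
\sum_{j}\nu_{j}(at+\alpha_{j}y+\beta_{j}z)^{k}=\Psi(u,t).\label{eq:average}
\end{equation}

We claim that $a$ can be chosen so that $\Psi(0,1)<0$. By Lemma \ref{lem:signs}, there are numbers $b$ and $c$ with
\[
\sum_{l=0}^{k/2}\kappa_{l}b^{k-2l}c^{l}=[t^{k}](1+bt+ct^{2})^{k}<0.
\]
As $k$ is even, this forces $c<0$. When $a=b/\sqrt{-4c}$, the left hand side equals $(-4c)^{k/2}\Psi(0,1)$. Any rational number $a$ close enough to this value then confirms the claim.

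With this choice, the polynomial $\Phi(u)=u^{K-1}-\Psi(u,1)$ satisfies $\Phi(0)>0$. We apply Lemma \ref{lem:identity} with $u$ as the variable. Since $d=K-1$, we find that for some $r\leq2k$ and some $C_{0}\in\mathbb{Q}$,
\[
\sum_{i=1}^{r}\mu_{i}g_{i}(u)^{k}=C_{0}u^{K}+u^{K-1}-\Psi(u,1).
\]
Now homogenise this equation to degree $K$, and add $t^{k}$ times \eqref{eq:average}. For any $C>C_{0}$, it follows that on the sphere \eqref{eq:sphere} we have
\begin{align*}
u^{K-1}(Cu+t)={}&(C-C_{0})(u^{2})^{k}+\sum_{i=1}^{r}\mu_{i}\big(t^{2}g_{i}(u/t)\big)^{k}\\
&+\sum_{j}\nu_{j}\big(t(at+\alpha_{j}y+\beta_{j}z)\big)^{k}.
\end{align*}
The right hand side has at most $4k+2$ terms, all with positive coefficients. An application of Lemma \ref{lem:weights} gives our substitute for Proposition \ref{pro:odd}.

\begin{prop}\label{pro:even}
Let $k$ be even and $D\in\mathbb{N}$. There are natural numbers $E_{0}$ and $C$ with $D\mid C$, and at most $(4k+2)G(k)$ integral quadratic forms $H_{i}$, such that
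\[
E_{0}u^{K-1}(Cu+t)=\sum_{i}H_{i}(u,t,y,z)^{k}
\]
whenever $t^{2}+y^{2}+z^{2}=u^{2}$.
\end{prop}

\section{Auxiliary estimates}\label{sec:estimates}

When $u\geq3$ is odd, let $\mathcal{A}(u)$ be the set of integers $t$ for which $u+t$ and $u-t$ are both primes congruent to $1$ modulo $4$. This set is symmetric about zero and lies in $(-u,u)$. For its elements $t$, it will be easy to solve \eqref{eq:sphere}. We call $u$ \textit{good} when
\begin{equation}
u\leq2\varphi(u)\qquad\text{and}\qquad\mathrm{card}\,\mathcal{A}(u)\geq u(\log u)^{-2}.\label{eq:good}
\end{equation}
Our first lemma, a familiar variant of the theorem that almost all even numbers are sums of two primes, shows that the second condition rarely fails.

\begin{lem}\label{lem:goldbach}
Let $A\geq1$. Then all but $O_{A}(X(\log X)^{-A})$ odd integers $u$ with $X\leq u\leq2X$ satisfy $\mathrm{card}\,\mathcal{A}(u)\geq u(\log u)^{-2}$.
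\end{lem}

\begin{proof}
We may suppose that $X$ is large. Put $Y=4X$ and $L=\log Y$, and let $\chi$ be the non-principal character modulo $4$. Write
\[
S(\alpha)=\sum_{p\leq Y}(\log p)e(\alpha p)\qquad\text{and}\qquad\varrho(m)=\sum_{p+p'=m}(\log p)(\log p'),
\]
and define $S_{\chi}(\alpha)$ and $\varrho_{\chi}(m)$ in the same way with the additional factor $\chi(p)$. We quote two facts from Chapter 3 of \cite{Vaughan}. The first is Theorem 3.7 of that source, which asserts that
\begin{equation}
\sum_{m\leq Y}|\varrho(m)-m\mathfrak{S}(m)|^{2}\ll_{A}Y^{3}L^{-A}.\label{eq:goldbach}
\end{equation}
Here the singular series satisfies $\mathfrak{S}(m)\geq2\prod_{p>2}(1-(p-1)^{-2})>1.3$ for even $m$. The second follows from Theorem 3.1 and Lemma 3.1 there. For a suitable $B=B(A)$, one has $|S(\alpha)|\leq YL^{-A}$ unless $|\alpha-a/q|\leq L^{B}/Y$ for some fraction $a/q$ with squarefree denominator $q\leq L^{B}$.

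Two fractions with squarefree denominators cannot differ by $1/4$. If their denominators are at most $L^{B}$, their difference is thus at distance at least $1/(4L^{2B})$ from $\pm1/4$. Hence $|S(\alpha)|>YL^{-A}$ implies that $|S(\alpha\pm1/4)|\leq YL^{-A}$. Since $2iS_{\chi}(\alpha)=S(\alpha+1/4)-S(\alpha-1/4)$, we deduce that
\[
\min\{|S(\alpha)|,|S_{\chi}(\alpha)|\}\leq YL^{-A}
\]
for every $\alpha$. Bessel's inequality and Parseval's identity now give
\begin{align*}
\sum_{m\leq Y}|\varrho_{\chi}(m)|^{2}&\leq\int_{0}^{1}|S(\alpha)S_{\chi}(\alpha)|^{2}\,\mathrm{d}\alpha\\
&\leq Y^{2}L^{-2A}\int_{0}^{1}\big(|S(\alpha)|^{2}+|S_{\chi}(\alpha)|^{2}\big)\,\mathrm{d}\alpha\ll Y^{3}L^{-A}.
\end{align*}
In combination with \eqref{eq:goldbach}, this shows that
\[
\tfrac{1}{2}\big(\varrho(2u)+\varrho_{\chi}(2u)\big)\geq1.2u
\]
for all but $O_{A}(XL^{-A})$ integers $u\in[X,2X]$. The left hand side counts the solutions of $p+p'=2u$ with $p\equiv1\pmod4$, each with weight at most $(\log2u)^{2}$. When $u$ is odd, such a solution also has $p'\equiv1\pmod4$, so that $p-u\in\mathcal{A}(u)$. The lemma follows.
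\end{proof}

When $u$ is good, define
\[
F(\alpha)=\frac{1}{\mathrm{card}\,\mathcal{A}(u)}\sum_{t\in\mathcal{A}(u)}e(\alpha t).
\]
The symmetry of $\mathcal{A}(u)$ makes $F$ real.

\begin{lem}\label{lem:fourth}
There is an absolute constant $R\in\mathbb{N}$ such that, whenever $u$ is good,
\[
\int_{0}^{1}F(\alpha)^{4}\,\mathrm{d}\alpha\leq\frac{R}{128u}.
\]
\end{lem}

\begin{proof}
The implicit constants in this proof are absolute. Let $r(m)$ be the number of ways to write $m$ as a sum of two elements of $\mathcal{A}(u)$. Then $r(0)\leq2u$, and $r(m)=0$ for $|m|\geq2u$. When $0<|m|<2u$, put $\Delta=2u|m|(4u^{2}-m^{2})$. If $t$ and $m-t$ both lie in $\mathcal{A}(u)$, then the four numbers $u\pm t$ and $u\pm(m-t)$ are prime. Apart from $O(u^{1/2})$ values of $t$, it follows that $t$ avoids the residues $\pm u$ and $m\pm u$ modulo every prime $p\leq u^{1/2}$. These residues occupy $\omega(p)$ classes, where $1\leq\omega(p)\leq4$, and $\omega(p)=4$ unless $p\mid\Delta$. Brun's upper bound sieve (see Theorem 2.2 of \cite{HR}) therefore yields
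\[
r(m)\ll u^{1/2}+u\prod_{p\leq u^{1/2}}\Big(1-\frac{\omega(p)}{p}\Big)\ll\frac{u}{(\log u)^{4}}\Big(\frac{\Delta}{\varphi(\Delta)}\Big)^{3}.
\]
Now $\varphi(ll')\geq\varphi(l)\varphi(l')$ for all $l$ and $l'$, and $u\leq2\varphi(u)$. So H\"older's inequality and the elementary bound $\sum_{l\leq x}(l/\varphi(l))^{18}\ll x$ show that the sum of $(\Delta/\varphi(\Delta))^{6}$ over $m$ is $O(u)$. Hence
\[
\sum_{m}r(m)^{2}\ll u^{3}(\log u)^{-8}.
\]
By orthogonality, the integral in the lemma is this sum divided by $(\mathrm{card}\,\mathcal{A}(u))^{4}$. The conclusion follows from \eqref{eq:good}.
\end{proof}

\section{Major and minor arc estimates}\label{sec:arcs}

Put $D=R!$. Suppose that $u$ is good, and that $M$ is a multiple of $D$ with $|M|\leq u$. Let $h\geq4$ be even, and let $\rho(M)$ be the probability that $h$ independent uniformly chosen elements of $\mathcal{A}(u)$ have sum $M$. When $\mathfrak{B}\subseteq[0,1)$ is measurable, put
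\[
\rho(M;\mathfrak{B})=\int_{\mathfrak{B}}F(\alpha)^{h}\cos(2\pi M\alpha)\,\mathrm{d}\alpha.
\]
Since $F$ is real, we have $\rho(M)=\rho(M;[0,1))$. We take the major arcs $\mathfrak{M}$ to be the set of $\alpha\in[0,1)$ with $\|q\alpha\|\leq1/(32u)$ for some natural number $q\leq R$, and the minor arcs $\mathfrak{m}$ to be their complement.

Suppose that $\alpha\in\mathfrak{M}$. The associated integer $q$ divides $M$, so $\|M\alpha\|\leq1/32$ and $\cos(2\pi M\alpha)\geq1/2$. In particular, the integrand is non-negative throughout $\mathfrak{M}$. Moreover, when $\|\alpha\|\leq1/(32u\sqrt{h})$, we have
\[
F(\alpha)\geq1-2\pi^{2}u^{2}\|\alpha\|^{2}\geq1-1/(2h),
\]
whence $F(\alpha)^{h}\geq1/2$. Retaining only these values of $\alpha$, we obtain
\begin{equation}
\rho(M;\mathfrak{M})\geq\frac{1}{64u\sqrt{h}}.\label{eq:major}
\end{equation}

On the minor arcs, the fourth moment alone supplies a pointwise saving.

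\begin{lem}\label{lem:minor}
Whenever $\alpha\in\mathfrak{m}$, we have $F(\alpha)^{2}\leq1-1/(4R^{2})$.
\end{lem}

\begin{proof}
The function $F(\alpha)^{2}$ is an average of terms $\cos(2\pi m\alpha)$ with $|m|<2u$. Its derivative is therefore bounded by $4\pi u$. Also, since $1-\cos j\theta\leq j^{2}(1-\cos\theta)$ for all integers $j$, we have
\[
1-F(j\alpha)^{2}\leq j^{2}\big(1-F(\alpha)^{2}\big).
\]
Suppose that $F(\alpha)^{2}>1-1/(4R^{2})$. Then $F(j\alpha)^{2}\geq3/4$ for $0\leq j\leq R$, and so $F(\beta)^{2}\geq1/2$ whenever $\|\beta-j\alpha\|\leq1/(64u)$. As $\alpha\in\mathfrak{m}$, these $R+1$ intervals are disjoint modulo $1$. Each contributes at least $1/(128u)$ to the fourth moment of $F$, which contradicts Lemma \ref{lem:fourth}.
\end{proof}

Lemmata \ref{lem:fourth} and \ref{lem:minor} combine to give
\[
|\rho(M;\mathfrak{m})|\leq\Big(1-\frac{1}{4R^{2}}\Big)^{(h-4)/2}\frac{R}{128u}.
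\]
We fix $h$ so large, in terms of $R$ alone, that this is at most half of the lower bound in \eqref{eq:major}. The outcome is recorded in the next proposition.

\begin{prop}\label{pro:sums}
There are absolute constants $h,D\in\mathbb{N}$ such that, whenever $u$ is good and $M$ is a multiple of $D$ with $|M|\leq u$, one has $\rho(M)\geq1/(128u\sqrt{h})$.
\end{prop}

It remains to assemble the algorithm of Theorem \ref{thm:even}. We use three standard subroutines. Primality can be tested in deterministic polynomial time \cite{AKS}. The roots modulo $p$ of a polynomial of fixed degree can be found in expected polynomial time \cite{Rabin}. Finally, a prime $p\equiv1\pmod4$ can be written as a sum of two squares in expected polynomial time \cite{RS}. In what follows, every polynomial time bound has an exponent independent of $k$.

Apply Proposition \ref{pro:even} with the present value of $D$, and choose the parameters of section \ref{sec:reduction} to be
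\[
E=E_{0}D,\qquad\gamma=hC/D\qquad\text{and}\qquad\delta=1/D.
\]
Note that $\gamma$ is an integer. Consider a special number $Eu^{K-1}v$ whose base $u$ is good. Then $M=D(v-\gamma u)$ is a multiple of $D$ with $|M|\leq u$. By \eqref{eq:good}, we can draw a uniform element of $\mathcal{A}(u)$ by testing, on average, $O((\log u)^{2})$ random integers in $(-u,u)$. Draw $t_{1},\ldots,t_{h-1}$ in this way, and put $t_{h}=M-t_{1}-\cdots-t_{h-1}$. By Proposition \ref{pro:sums}, the probability that $t_{h}\in\mathcal{A}(u)$ is
\[
\rho(M)\,\mathrm{card}\,\mathcal{A}(u)\gg(\log u)^{-2},
\]
and we repeat the draw until this happens. For each $l$, we then write the primes $u+t_{l}$ and $u-t_{l}$ as sums of two squares. Multiplying these representations gives an integral point on the sphere \eqref{eq:sphere} with $t=t_{l}$. Since
\[
Eu^{K-1}v=E_{0}u^{K-1}(hCu+M)=\sum_{l=1}^{h}E_{0}u^{K-1}(Cu+t_{l}),
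\]
Proposition \ref{pro:even} now delivers the following. The signs of the values of the forms $H_{i}$ are immaterial, because $k$ is even.

\begin{prop}\label{pro:special}
A special number whose base $u$ is good can be written as the sum of at most $h(4k+2)G(k)$ positive $k$th powers in expected time polynomial in $\log u$.
\end{prop}

Now let $n$ be large. Choose $q_{1},\ldots,q_{T}$ independently and uniformly among the primes satisfying \eqref{eq:q}, and then choose $w_{1}$ and $w_{2}$ independently and uniformly among the primes satisfying \eqref{eq:w}. All of these ranges lie above a fixed positive power of $n$, and the prime number theorem shows that the choices take expected polynomial time.

To solve \eqref{eq:congruence}, take $z_{i}\in\{0,1\}$ so that $m=m_{i-1}-z_{i}$ is not divisible by $q_{i}$. The congruence $x^{k}+y^{k}\equiv m\pmod{q_{i}}$ has $q_{i}+O(q_{i}^{1/2})$ solutions (see Chapter 8 of \cite{IR}). At most $k$ of them have $x\equiv0$, and at most $k$ share any given value of $y$. Thus $m-y^{k}$ is a non-zero $k$th power residue for at least $q_{i}/(2k)$ residues $y$. We find such a residue $y_{i}$ by random trials, together with a $k$th root of $m-y_{i}^{k}$. Since $q_{i}>k$, Hensel's lemma lifts this root to a solution $x_{i}$ modulo $q_{i}^{K}$.

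Next we check that the bases $u_{j}=q_{1}\cdots q_{T}w_{j}$ are usually good. They are odd and lie in $[X,2X]$, and each is a product of $T+1$ large primes, so $u_{j}\leq2\varphi(u_{j})$. A given integer has at most $(T+1)!$ ordered factorisations into $T+1$ primes. Since $W=X/U$ and $U\asymp Q_{1}\cdots Q_{T}$, the probability that $u_{j}$ takes any given value is
\[
\ll\frac{U\log X}{X}\prod_{i=1}^{T}\frac{\log X}{Q_{i}}\ll\frac{(\log X)^{T+1}}{X}.
\]
Lemma \ref{lem:goldbach} with $A=T+2$ therefore shows that $u_{j}$ is good with probability $1-o(1)$. Also, the primes $w_{1}$ and $w_{2}$ are distinct with probability $1-o(1)$.

Hence, with probability at least $1/2$, Proposition \ref{pro:reduction} applies and produces two special numbers with good bases. Conditionally on this event, the procedure above followed by two applications of Proposition \ref{pro:special} takes expected time $O((\log n)^{c})$, for some absolute constant $c$. We abandon any attempt that has not succeeded after $(\log n)^{c+1}$ steps, and begin again. By Markov's inequality, each attempt succeeds with probability at least $1/4$, so the total expected time is $O((\log n)^{c+1})$. The number of summands obtained is at most
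\[
G(k)+3T+2h(4k+2)G(k).
\]
Since $h$ is absolute and $G(k)>k$, this is at most $c_{2}kG(k)$ for an absolute constant $c_{2}$. This completes the proof of Theorem \ref{thm:even}.

\end{document}
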